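\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Haus}{\mathcal H}
\newcommand{\IP}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Minkowski tensor estimation from flat sections of least dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every Minkowski tensor of convex bodies in $\R^n$ we determine the least $k$ for which it is a Crofton integral over $k$-dimensional sections, and we give measurement functions in closed form. Below this dimension there is no measurable measurement function, whatever the distribution of the section. This follows from a characterization of all smooth valuations that are Crofton integrals over $k$-flats. For smooth bodies, and for full-dimensional polytopes, a logarithmic measurement function overcomes the obstruction to odd tensors when $k\ge2$.
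\end{abstract}

\section{Introduction}

Minkowski tensors describe the position, orientation and anisotropy of spatial structures, and they serve as shape descriptors in physics and materials science \cite{ST}. Together with the metric tensor they generate all continuous isometry covariant tensor valuations \cite{A99}. In practice a structure is often visible only in a flat section. To estimate a tensor, one then needs a \emph{measurement function}: a quantity computed from the section, whose integral over all sections is the tensor. This paper determines when such a function exists.

Kousholt, Kiderlen and Hug \cite{KKH} treat sections with lines and the translation invariant surface tensors $\Phi_{n-1,0,s}$. For even $s$ they prove a Crofton formula and invert it recursively (Theorems 3.1 and 3.4 there). For odd $s\ge3$ they exclude measurement functions that depend only on the chord and are bounded or translation invariant (Theorem 3.6 there). The lines are integrated with respect to the invariant measure.

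Crofton integrals of general Minkowski tensors $\Phi_{j,r,s}$ over $k$-flats were evaluated by Hug, Schneider and Schuster \cite{HSS}. These formulae were simplified and extended by Bernig and Hug \cite{BH}, Hug and Weis \cite{HW1,HW2}, and Svane and Jensen \cite{SJ}. They form triangular systems, from which measurement functions can be obtained recursively in many cases, in particular for $k>n-j$. Goodey and Weil \cite{GW} recover the area measure of order $n-k+1$ from the $k$th mean section body. For smooth translation invariant valuations, existence can also be approached through Alesker's irreducibility theorem \cite{A01}. Eriksen and Kiderlen \cite{EK} study the uniqueness of measurement functions. These works do not decide which tensors are out of reach for \emph{every} measurement function.

Theorem \ref{main} answers this question for all $n,k,j,r,s$. The least section dimension is $n-j$ for even $s$ and $n-j+1$ for odd $s$, apart from two degenerate families, for which it is $n-j-1$. The negative part holds for every $\sigma$-finite measure on the flats and every measurable function of the flat and the section. It is thus stronger than the result of \cite{KKH} even for lines. We deduce it from Theorem \ref{smooth}: a smooth valuation is a Crofton integral over $k$-flats precisely when it vanishes to order $n-k$ on small bodies and its term of that order is even. Theorem \ref{explicit} gives measurement functions for the tensors as single explicit sums.

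The idea of averaging over translations and comparing a body with its reflection is taken from \cite{KKH}. The difficulty is that an arbitrary measurement function need not admit any such average. We obtain enough local integrability from a gliding hump argument, and then compare truncations of two opposite, nearly flat corners. The positive results rest on generalized cosine transforms, whose role for sections is known from \cite{GKW,GW}, and on a flag representation of the kind used in \cite{HHW}.

The class of bodies matters. Theorem \ref{log} shows that for $k\ge2$ the tensors $\Phi_{n-k,r,s}$ with odd $s$ \emph{are} Crofton integrals over $k$-flats on bodies of class $C^2_+$ and on $n$-dimensional polytopes. In Section \ref{design} the results are stated in terms of design based estimation.

\section{Preliminaries}\label{prelim}

Let $n\ge2$. Our notation largely follows \cite{KKH}; general references are \cite{Sch,SW}. The set $\K^n$ consists of all compact convex subsets of $\R^n$, including $\emptyset$, on which all valuations vanish. We put $\omega_d=2\pi^{d/2}/\Gamma(d/2)$ and regard $1/\Gamma$ as an entire function. Products of tensors are symmetric products, $Q$ is the metric tensor, and $Q(L)$ is its composition with the orthogonal projection $p_L$ onto a subspace $L$.

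The $k$-dimensional linear subspaces of $\R^n$, or of a subspace $V$, form the Grassmannian $\cL^n_k$, or $\cL^V_k$. Integration over Grassmannians refers to the invariant probability measure, and integration over faces and spheres to Hausdorff measure. The space $\cE^n_k$ of $k$-flats carries the invariant measure $\mu^n_k$ given by $\int f\,d\mu^n_k=\int_{\cL^n_k}\int_{L^\perp}f(L+y)\,dy\,dL$. For a flat or a face $F$, let $\pi(F)$ be the parallel linear subspace, $F^\perp=\pi(F)^\perp$, and $\xi_F$ a unit simple multivector spanning $\pi(F)$.

For a polytope $P$, let $\cF_j(P)$ be its set of $j$-faces and $n(P,F)$ the set of outer unit normals at $F$. The support measures $\Lambda_j(K,\cdot)$ depend weakly continuously on $K$ and satisfy
\[
\int g\,d\Lambda_j(P,\cdot)=\frac1{\omega_{n-j}}\sum_{F\in\cF_j(P)}\int_F\int_{n(P,F)}g(x,v)\,dv\,dx .
\]
Their total masses are the intrinsic volumes $V_j$. For $0\le j\le n-1$ and $r,s\ge0$, the Minkowski tensors are
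\[
\Phi_{j,r,s}(K)=\frac{\omega_{n-j}}{r!\,s!\,\omega_{n-j+s}}\int x^rv^s\,\Lambda_j(K,d(x,v)),\qquad
\Phi_{n,r,0}(K)=\frac1{r!}\int_Kx^r\,dx .
\]
All other $\Phi_{j,r,s}$ are zero. A superscript $(E)$ means that a $k$-flat $E$ is the ambient space, so that $k$ replaces $n$. With $j=n-k+i$, the classical Crofton formula reads
\begin{equation}\label{classical}
\int_{\cE^n_k}V_i(K\cap E)\,\mu^n_k(dE)=\frac{\Gamma(\frac{k+1}2)\Gamma(\frac{j+1}2)}{\Gamma(\frac{i+1}2)\Gamma(\frac{n+1}2)}\,V_j(K).
\end{equation}

A \emph{measurement function} is a real or tensor valued Borel function $\alpha(E,M)$ of $E\in\cE^n_k$ and $M\in\K^n$, $M\subseteq E$, with $\alpha(E,\emptyset)=0$. We study the equation
\begin{equation}\label{crofton}
\int_{\cE^n_k}\alpha(E,K\cap E)\,\mu(dE)=\phi(K),
\end{equation}
where $\mu$ is a $\sigma$-finite Borel measure and the integral converges absolutely. The condition $\alpha(E,\emptyset)=0$ is no restriction: if \eqref{crofton} holds for $K=\emptyset$, we may subtract $\alpha(E,\emptyset)$.

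A \emph{smooth valuation} is the sum of an integral of a smooth function over $K$ and an integral of a smooth $(n-1)$-form over the normal cycle of $K$; see \cite{A06a}. We use the following equivalent description. A \emph{kernel of degree} $j\le n-1$ is a smooth family $b(x,v)$ of quadratic forms on $\bigwedge^j(v^\perp)$, where $(x,v)\in\R^n\times S^{n-1}$. Write $b(x,v;F)$ for its value at $\xi_F$, and put
\[
\phi_b(P)=\sum_{F\in\cF_j(P)}\int_F\int_{n(P,F)}b(x,v;F)\,dv\,dx .
\]
The tangent multivector of $F\times n(P,F)$ is $\xi_F\wedge *\xi_F$, with $*$ the Hodge star of $v^\perp$. Hence the $\phi_b$ are exactly the integrals over the normal cycle of forms of degree $j$ in $dx$. They extend continuously to $\K^n$, and $|\phi_b(K)|\le\omega_{n-j}V_j(K)\max_{x\in K,v}\|b(x,v)\|$. A kernel of degree $n$ is a smooth function $b$, with $\phi_b(K)=\int_Kb\,dx$. Thus the smooth valuations are the sums $\phi_{b_0}+\dots+\phi_{b_n}$ with $b_j$ of degree $j$. They include the coordinates of all Minkowski tensors.

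We say that $\phi$ has \emph{order at least} $m$ if $\phi(x+tK)=O(t^m)$ as $t\downarrow0$, for all $x$ and $K$. We need three known results.
\begin{itemize}
\item[(V1)] A smooth valuation of order at least $m$ has a representation with $b_0=\dots=b_{m-1}=0$ (Alesker \cite[Section 3.1]{A06b}).
\item[(V2)] A continuous translation invariant valuation that is homogeneous of degree $m$ is zero if it vanishes on all bodies of dimension at most $m+1$. If it is even, dimension at most $m$ suffices (Klain \cite{Kl}, Schneider \cite{Sch96}).
\item[(V3)] A continuous translation invariant valuation on $\R^d$ is a sum of homogeneous ones of degrees $0,\dots,d$. The term of degree $d$ is a multiple of volume, and that of degree $d-1$ is the integral of a continuous function with respect to the surface area measure (Hadwiger, McMullen; see \cite[Chapter 6]{Sch}).
\end{itemize}
If $\phi$ has order at least $m$ and is smooth, or continuous and translation invariant, then
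\[
\phi(x+tK)=t^m\sigma_x(K)+O(t^{m+1}).
\]
The \emph{symbol} $\sigma_x$ is a continuous translation invariant valuation of degree $m$. In the situation of (V1), its kernel is $b_m(x,\cdot)$ with $x$ frozen.

\section{Crofton formulae for tensors}

\subsection{The least dimension of a section}

We begin with the two main results.

\begin{theorem}\label{main}
Let $1\le k\le n-1$, suppose that $\Phi_{j,r,s}$ is not identically zero, and put
\[
k_0=\begin{cases}
n-j&\text{if $s$ is even},\\
n-j+1&\text{if $s\ge3$ is odd and $j\ge1$},\\
n-j-1&\text{if $s=1$, or if $s$ is odd and $j=0$}.
\end{cases}
\]
If $k\ge k_0$, then \eqref{crofton} holds for $\phi=\Phi_{j,r,s}$ and all $K\in\K^n$, with $\mu=\mu^n_k$ and a locally bounded $\alpha$. If $k<k_0$, then \eqref{crofton} holds for no choice of $\mu$ and $\alpha$, even if it is only required for the convex bodies in a given non-empty open set.
\end{theorem}

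\begin{theorem}\label{smooth}
Let $1\le k\le n-1$. For a smooth valuation $\phi$ on $\R^n$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] For some $\sigma$-finite $\mu$ and some measurement function $\alpha$, equation \eqref{crofton} holds for all $K\in\K^n$.
\item[\rm(b)] The same is true with $\mu=\mu^n_k$ and a locally bounded $\alpha$.
\item[\rm(c)] For all $x\in\R^n$ and $K\in\K^n$, as $t\downarrow0$,
\[
\phi(x+tK)=O(t^{n-k})\quad\text{and}\quad\phi(x+tK)-\phi(x-tK)=o(t^{n-k}).
\]
\end{itemize}
Moreover, {\rm(a)} implies {\rm(c)} for every continuous translation invariant valuation.
\end{theorem}

Clearly (b) implies (a). We prove that (c) implies (b) in Section \ref{inverse}. In Section \ref{nonexist} we prove that (a) implies (c), and deduce Theorem \ref{main}.

\subsection{Inverse Crofton formulae}\label{inverse}

Throughout this subsection, $1\le k\le n-1$, $0\le i\le k-1$, $j=n-k+i$ and $d=n-k+1$.

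\begin{theorem}\label{explicit}
For $K\in\K^n$ and $r,s\ge0$,
\begin{multline}\label{formula}
\sum_{m=0}^{\lfloor s/2\rfloor}\frac{(-1)^m\,\omega_{n-j+s-2m}}{4^m\,m!\,\Gamma(\frac{j+3-s}2+m)}
\int_{\cE^n_k}Q(E^\perp)^m\,\Phi^{(E)}_{i,r,s-2m}(K\cap E)\,\mu^n_k(dE)\\
=\frac{(i+1)\,\Gamma(\frac{k+1}2)\,\omega_{n-j+s}}{(j+1)\,\Gamma(\frac{n+1}2)\,\Gamma(\frac{i+3-s}2)}\,\Phi_{j,r,s}(K).
\end{multline}
The constant on the right is non-zero if $s-i$ is even or $s\le i+1$.
\end{theorem}

The choices $i=0$ for even $s$ and $i=1$ for odd $s$ give measurement functions at $k=k_0$ in the first two cases of Theorem \ref{main}. In the third case, McMullen's relation \cite{McM}
\[
2\pi\sum_{p\ge0}(s+p)\Phi_{j+p,r-p,s+p}=Q\sum_{p\ge0}\Phi_{j+p,r-p,s+p-2}\qquad(s=1\text{ or }j=0)
\]
reduces $\Phi_{j,r,s}$, by induction on $s$, to volume tensors and to tensors given by \eqref{formula} with $k=k_0$ and $i=p-1$.

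The proof of Theorem \ref{explicit} uses two lemmas. For a unit vector $v\in F^\perp$ and $U\in\cL^{v^\perp}_{k-1}$, put $S_U=S^{n-1}\cap U^\perp$ and $Z=U^\perp\cap v^\perp$. Let $[F,U]=\|\xi_{F^\perp}\wedge\xi_Z\|$, which is the Jacobian of the projection of $Z$ into $\pi(F)$. We write $t_+=\max\{t,0\}$.

\begin{lemma}\label{change}
Let $F$ be a $j$-face of an $n$-dimensional polytope $P$, and let $\psi\ge0$ be measurable. With a constant $c>0$ depending only on $n$ and $k$,
\begin{multline*}
\int_{\cE^n_k}\int_{F\cap E}\int_{n^{(E)}(P\cap E,F\cap E)}\psi(x,u,\pi(E))\,du\,dx\,\mu^n_k(dE)\\
=c\int_F\int_{n(P,F)}\int_{\cL^{v^\perp}_{k-1}}[F,U]^2\int_{S_U}\psi(x,u,U+\R u)\IP uv_+^{i+1}\,du\,dU\,dv\,dx .
\end{multline*}
\end{lemma}

\begin{proof}
Fix $L\in\cL^n_k$ with $\Delta:=\|\xi_{F^\perp}\wedge\xi_{L^\perp}\|>0$. For almost all $y\in L^\perp$, the set $F\cap(L+y)$ is empty or an $i$-face of $P\cap(L+y)$. Its normal cone in $L$ is the projection of the normal cone of $P$ at $F$. The coarea formula turns the integration over $y$ and $F\cap(L+y)$ into $\Delta$ times integration over $F$. The map $v\mapsto u=p_Lv/t$, where $t=\|p_Lv\|$, has Jacobian $\Delta t^{-(k-i)}$ on $n(P,F)$. So the left-hand side equals
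\[
\int_F\int_{n(P,F)}\int_{\cL^n_k}\Delta^2t^{i-k}\psi(x,u,L)\,dL\,dv\,dx .
\]
For fixed $v$, write $L=U+\R u$ with $U=L\cap v^\perp$. Then $u\in S_U$ and $t=\IP uv>0$. Since $v\wedge\xi_{L^\perp}=\pm t\,v\wedge\xi_Z$ and $v\in F^\perp$, we have $\Delta=t[F,U]$. Finally,
\begin{equation}\label{BP}
dL=c\,\IP uv_+^{k-1}\,du\,dU .
\end{equation}
Indeed, both sides are invariant under the orthogonal group of $v^\perp$, which is transitive on the level sets of $t$, and on both sides $t$ has density proportional to $t^{k-1}(1-t^2)^{(n-k-2)/2}$.
\end{proof}

For $a>-1$ and $u\in S_U$ define
\[
H_a(u,U)=\sum_{m=0}^{\lfloor s/2\rfloor}\frac{(-1)^m\,(Q(U^\perp)-u^2)^m\,u^{s-2m}}{4^m\,m!\,(s-2m)!\,\Gamma(\frac{a+d+1-s}2+m)},\qquad
c(a)=\frac{(2\sqrt\pi)^{d-1}\Gamma(a+1)}{\Gamma(a+d)} .
\]
If $\pi(E)=U+\R u$, then $Q(U^\perp)-u^2=Q(E^\perp)$.

\begin{lemma}\label{cosine}
For $v\in S_U$,
\begin{equation}\label{Ha}
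\int_{S_U}H_a(u,U)\IP uv_+^a\,du=\frac{c(a)}{\Gamma(\frac{a-s}2+1)}\,\frac{v^s}{s!}.
\end{equation}
Moreover, $f\mapsto\int_{S_U}f(u)\IP u\cdot_+^{i+1}du$ has a continuous inverse on the space of $C^\infty$ functions with $f(-u)=(-1)^if(u)$.
\end{lemma}

\begin{proof}
Identify $U^\perp$ with $\R^d$, and let $\Psi_a(\tau)=(2\pi)^{-1/2}\int_0^\infty\rho^ae^{-(\rho-\tau)^2/2}d\rho$. From $\Psi_a'=a\Psi_{a-1}$ for $a>0$ and analyticity in $a$ we get
\[
\Psi_a^{(s)}(0)=\frac{\Gamma(a+1)}{2^{(a-s)/2+1}\,\Gamma(\frac{a-s}2+1)} .
\]
For $z\in\R^d$ we have
\begin{equation}\label{gauss}
\Psi_a(\IP vz)=(2\pi)^{-d/2}\int_{\R^d}\IP yv_+^a\,e^{-\|y\|^2/2+\IP yz-\IP zz/2}\,dy .
\end{equation}
In polar coordinates the right-hand side is
\[
(2\pi)^{-(d-1)/2}\int_{S_U}\IP uv_+^a\,e^{-(\IP zz-\IP uz^2)/2}\,\Psi_{a+d-1}(\IP uz)\,du .
\]
Comparing the terms of degree $s$ in $z$ gives \eqref{Ha}.

Equation \eqref{gauss} extends to complex $z$. The functions $\IP\cdot z^s$ with $\IP zz=0$ span the spherical harmonics of degree $s$. Hence the transform with kernel $\IP uv_+^a$ acts on these harmonics by the well-known multiplier
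\[
\frac{\pi^{d/2}\,\Gamma(a+1)}{2^a\,\Gamma(\frac{a-s}2+1)\,\Gamma(\frac{a+s+d}2)} .
\]
If $a=i+1$ and $s-i$ is even, then $\frac{a-s}2+1$ is not an integer. So the multipliers are non-zero, and by the reflection formula their reciprocals grow polynomially in $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Suppose that $p$ and $g$ are continuous and that
\[
\int_{S_U}p(x,u,U)\IP uv_+^{i+1}du=c(i+1)\,g(x,v)\qquad\text{whenever }U\subseteq v^\perp.
\]
By invariance, $\int[F,U]^2dU$ does not depend on $F$ and $v$. Summing Lemma \ref{change} over the $j$-faces therefore gives
\begin{equation}\label{scalar}
\int_{\cE^n_k}\int p(x,u,\pi(E)\cap u^\perp)\,\Lambda_i^{(E)}(K\cap E,d(x,u))\,\mu^n_k(dE)=\beta\int g\,d\Lambda_j(K,\cdot)
\end{equation}
for $n$-dimensional polytopes $K$, where $\beta$ depends only on $n,k,i$. A general $K$ is the intersection of a decreasing sequence of such polytopes, whose sections decrease to $K\cap E$. So \eqref{scalar} holds on $\K^n$ by dominated convergence.

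By \eqref{Ha} with $s=0$, we may take $p=1/\Gamma(\frac{j+3}2)$ and $g=1/\Gamma(\frac{i+3}2)$. Comparison with \eqref{classical} gives
\begin{equation}\label{beta}
\beta=\frac{(i+1)\Gamma(\frac{k+1}2)}{(j+1)\Gamma(\frac{n+1}2)} .
\end{equation}
Now take $p=\omega_{n-j}\,x^rH_{i+1}(u,U)/r!$. Since $k-i=n-j$, equations \eqref{Ha} and \eqref{scalar} yield \eqref{formula}.
\end{proof}

\begin{example}
For $k=1$, $r=0$ and even $s$, we obtain $\Phi_{n-1,0,s}(K)$ as the Crofton integral of $G_s(\pi(E))V_0(K\cap E)$, where
\[
G_s(L)=\frac{2n\,\Gamma(\frac{n+1}2)\Gamma(\frac{3-s}2)}{\omega_{s+1}}\sum_{m=0}^{s/2}\frac{(-1)^m\,Q(L^\perp)^m\,Q(L)^{s/2-m}}{4^m\,m!\,(s-2m)!\,\Gamma(\frac{n+2-s}2+m)} .
\]
This is a closed form of the function defined recursively in \cite[Theorem 3.4]{KKH}. (For $s=4$, the factor $\pi^4$ in Example 3.5 of the arXiv version is a misprint.) For $k=2$, $i=1$, $r=0$ and $s=3$, we recover $\Phi_{n-1,0,3}(K)=\binom n2\int\Phi^{(E)}_{1,0,3}(K\cap E)\,\mu^n_2(dE)$ from \cite{BH,HW1}.
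\end{example}

The same lemmas apply to general kernels.

\begin{proposition}\label{kernels}
If $b$ is a kernel of degree $j=n-k+i$ with $b(x,-v)=(-1)^ib(x,v)$, then $\phi_b$ satisfies {\rm(b)} of Theorem \ref{smooth}.
\end{proposition}

\begin{proof}
Let $\mathcal Q_v$ be the finite-dimensional space of functions on $\cL^{v^\perp}_j$ that are quadratic forms in $\xi_F$. The operator $\mathcal Th(F)=\int\IP{\xi_F}{\xi_Y}^2h(Y)\,dY$ maps $\mathcal Q_v$ into itself. We have $\int h\,\mathcal Th\,dF=\|\int h(Y)\,\xi_Y\otimes\xi_Y\,dY\|^2$, and this vanishes only if $h$ is orthogonal to $\mathcal Q_v$. So $\mathcal T$ is invertible on $\mathcal Q_v$. The function $h(x,v,\cdot)=\mathcal T^{-1}b(x,v;\cdot)$ is smooth in all variables and has the same parity in $v$ as $b$.

Define quadratic forms on $\bigwedge^iU$ by
\[
\tilde q(x,v,U)(\zeta)=\int_{\cL^U_i}\IP\zeta{\xi_Y}^2\,h(x,v,Z+Y)\,dY,\qquad Z=U^\perp\cap v^\perp .
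\]
Let $F\in\cL^{v^\perp}_j$ with $\dim(F\cap U)=i$. Since $F\cap U$ is orthogonal to $Z$, a block triangular Gram matrix shows that $|\IP{\xi_F}{\xi_Z\wedge\xi_Y}|=[F,U]\,|\IP{\xi_{F\cap U}}{\xi_Y}|$. When $U$ and then $Y$ are chosen uniformly, $Z+Y$ is uniform in $\cL^{v^\perp}_j$. Hence
\begin{equation}\label{flag}
\int_{\cL^{v^\perp}_{k-1}}[F,U]^2\,\tilde q(x,v,U)(\xi_{F\cap U})\,dU=b(x,v;F).
\end{equation}
By Lemma \ref{cosine} there is a smooth family $q(x,u,U)$ of quadratic forms on $\bigwedge^iU$ with $\int_{S_U}q(x,u,U)\IP uv_+^{i+1}du=\tilde q(x,v,U)$.

Let $\alpha(E,\cdot)$ be the smooth valuation in $E$ with kernel $q(x,u,\pi(E)\cap u^\perp)$. It is jointly continuous and locally bounded. In Lemma \ref{change} we have $\pi(F\cap E)=\pi(F)\cap U$, so that lemma and \eqref{flag} give $\int\alpha(E,P\cap E)\,\mu^n_k(dE)=c\,\phi_b(P)$ for $n$-dimensional polytopes. Approximation, as before, completes the proof.
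\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}, {\rm(c)}$\Rightarrow${\rm(b)}]
Property (b) for a dimension $k'<k$ implies (b) for $k$: integrate the given measurement function over the $k'$-flats in $E$, and use \cite[Section 7.1]{SW}. Kernels of degree $n$ satisfy (b) by Fubini's theorem. By Proposition \ref{kernels} with $i=0$ and $i=1$, so do all kernels of degree at least $n-k$ that are even in $v$, and all kernels of degree at least $n-k+1$ that are odd in $v$.

By (V1), $\phi=\sum_{j\ge n-k}\phi_{b_j}$, so it remains to treat the odd part $b^-$ of $b_{n-k}$. The symbol of $\phi_{b^-}$ is the odd part of the symbol of $\phi$, which vanishes by (c). Hence $\phi_{b^-}$ has order at least $n-k+1$, and by (V1) it is represented by kernels that have already been treated.
\end{proof}

\subsection{Non-existence of measurement functions}\label{nonexist}

The essential case is planar. Polygons are understood to be convex and to have interior points.

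\begin{proposition}\label{planar}
Let $(\cE,\mu)$ be a $\sigma$-finite measure space, $(\ell_E)_{E\in\cE}$ a measurable family of lines in $\R^2$, and $\alpha\colon\cE\times\K^2\to\R$ measurable with $\alpha(E,\emptyset)=0$. Let $O$ be an open disc. Assume that
\[
I(K):=\int|\alpha(E,K\cap\ell_E)|\,\mu(dE)<\infty
\]
for all convex bodies $K\subset O$ with interior points, and that for all polygons $P\subset O$,
\[
\int\alpha(E,P\cap\ell_E)\,\mu(dE)=\phi(P):=\int_{\partial P}f(x,\nu(x))\,dx+\int_Pf_0(x)\,dx ,
\]
where $f,f_0$ are continuous and $\nu(x)$ is the outer unit normal. Then for each $\nu_0\in S^1$ there is $p\in O$ such that $f^-(p,\nu):=f(p,\nu)-f(p,-\nu)$ agrees with a linear function of $\nu$ near $\nu_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: a uniform bound.} Call a polygon \emph{generic} if no edge is orthogonal to $\nu_0$ and, for $\mu$-almost all $E$, the line $\ell_E$ contains no vertex. By Fubini's theorem every disc contains generic polygons. A \emph{cap} of $P$ is a set $C=\{x\in P:\IP x{\nu_0}>\gamma\}$, where the level $\gamma$ lies strictly between the extreme values of $\IP\cdot{\nu_0}$ on $P$. A \emph{modification} of $(P,C)$ is a generic polygon $P'$ with $P\setminus C\subseteq P'\subseteq P$ and $P'\cap C\ne\emptyset$.

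We claim that every disc in $O$ contains a generic polygon $P$ with a cap $C$ such that $I$ is bounded on the modifications of $(P,C)$. Suppose not, and start from any pair $(P_0,C_0)$ in the disc. Given $(P_l,C_l)$, choose a modification $P_{l+1}$ with $I(P_{l+1})>l$. As the level increases, the caps of $P_{l+1}$ shrink to a vertex, which almost all lines miss. So $P_{l+1}$ has a cap $C_{l+1}$, of higher level than $C_l$, such that the lines missing $C_{l+1}$ contribute more than $l$ to $I(P_{l+1})$. The convex body $K=\bigcap_lP_l$ satisfies $P_l\setminus C_l\subseteq K\subseteq P_l$ for all $l$. It has interior points, and $K\cap\ell=P_l\cap\ell$ whenever $\ell$ misses $C_l$. Thus $I(K)=\infty$, a contradiction.

Let $(P^+,C^+)$ be a pair as in the claim. Apply the claim again, with $-\nu_0$ and a disc inside $C^+$, to obtain $(P^-,C^-)$. Choose an interior point $p$ of $C^-$ as the origin. It is interior to both caps.

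\emph{Step 2: averaging over motions.} Let $\cG$ be the group of proper motions $g(x)=\vartheta x+z$ of the plane. Let $\cG_\tau$ consist of those with $\|z\|\le\tau$ and rotation angle at most $\tau$ in absolute value. Then $\cG_\tau^{-1}=\cG_\tau$ and $\cG_\tau\cG_{\tau'}\subseteq\cG_{\tau+\tau'}$. For small $\delta>0$, let $\nu_1,\nu_2$ be the two unit vectors at angle $\delta$ from $\nu_0$, and let $\nu_3$ be any unit vector strictly between them. Put
\[
W=\{x:\IP x{\nu_1}\le0,\ \IP x{\nu_2}\le0\},\qquad W_\eps=\{x\in W:\IP x{\nu_3}\le-\eps\},
\]
so that $W_0=W$. Let $T_\eps=\eps T_1$ be the closed triangle cut off from $W$.

Fix $\delta$, independently of $\nu_3$, so small that $P^+\cap P^-$ contains the disc of radius $4\delta$ about $0$, and that $g(\pm W_\eps)$ contains $P^\pm\setminus C^\pm$ and meets $C^\pm$ for all $g\in\cG_{6\delta}$ and $0\le\eps\le\delta$. For fixed $\eps$, the polygon $P^\pm\cap g(\pm W_\eps)$ is generic for almost all such $g$. This follows from Fubini's theorem, because almost every $\ell_E$ meets $\partial P^\pm$ in at most two points. With $\alpha^\pm(E,J)=\alpha(E,J\cap P^\pm)$, Step 1 therefore gives
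\begin{equation}\label{finite}
\int_{\cG_{6\delta}}\int|\alpha^\pm(E,g(\pm W_\eps)\cap\ell_E)|\,\mu(dE)\,dg<\infty\qquad(0\le\eps\le\delta).
\end{equation}

Let $\rho$ be a Lipschitz function on $\cG$ supported in $\cG_\delta$. For a segment or half-line $J$, the set $\{g:gJ\subset\ell_E\}$ consists of two copies of $\R$, parametrized by sliding along $\ell_E$. Using Lebesgue measure on them, define
\begin{align*}
A^\pm(J)&=\int\int_{\{g:\,gJ\subset\ell_E\}}\rho(g)\,\alpha^\pm(E,gJ)\,dg\,\mu(dE),\\
I^\pm_\tau(J)&=\int\int_{\{g\in\cG_\tau:\,gJ\subset\ell_E\}}|\alpha^\pm(E,gJ)|\,dg\,\mu(dE),
\end{align*}
and let both vanish on $\emptyset$. Haar measure on $\cG$ is the product of an invariant measure $d\ell$ for the line $\ell=g^{-1}\ell_E$ and the sliding measure. Hence \eqref{finite} says that
\begin{equation}\label{finite2}
\int I^\pm_{6\delta}(\pm(W_\eps\cap\ell))\,d\ell<\infty .
\end{equation}
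By Fubini's theorem,
\begin{align}
D^\pm(\eps)&:=\int_\cG\rho(g)\big[\phi(P^\pm\cap g(\pm W))-\phi(P^\pm\cap g(\pm W_\eps))\big]\,dg\notag\\
&\phantom{:}=\int_{\ell\cap T_\eps\ne\emptyset}\big[A^\pm(\pm(W\cap\ell))-A^\pm(\pm(W_\eps\cap\ell))\big]\,d\ell .\label{D}
\end{align}
Replacing $J$ by $hJ$, $h\in\cG$, amounts to replacing $\rho(g)$ by $\rho(gh^{-1})$. This gives
\begin{align}
I^\pm_\tau(hJ)&\le I^\pm_{\tau+\tau'}(J)&&\text{for }h\in\cG_{\tau'},\label{harnack}\\
|A^\pm(J+z)-A^\pm(J)|&\le c\|z\|\,I^\pm_{4\delta}(J)&&\text{for }\|z\|\le3\delta,\label{lip}
\end{align}
the latter whenever its right-hand side is finite. Here and below, $c$ denotes constants that may depend on $\delta,\nu_3,\rho$, but not on $\eps$ or $J$.

\emph{Step 3: chord lengths.} Consider a wedge with exterior angle $\theta\le2\delta$. A chord with endpoints at distances $s$ and $t$ from the apex has length $\lambda=(s^2+t^2+2st\cos\theta)^{1/2}$. In these coordinates $d\ell$ is a multiple of $st\lambda^{-3}\,ds\,dt$. Since $\frac12\le\partial\lambda/\partial t\le1$, we obtain:
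\begin{equation}\label{density}
\begin{gathered}
\text{the lengths of the chords with $s\le\tau$ have a density that lies}\\
\text{between two positive multiples of $\min\{1,\tau^2/\lambda^2\}$.}
\end{gathered}
\end{equation}
The multiples depend only on $\theta$. For the lower bound, use $s\le\min\{\tau,\lambda/2\}$, which forces $t\ge\lambda/2$.

Let $e$ be a unit vector orthogonal to $\nu_0$. Call a segment \emph{flat} if it has the form $h[0,\lambda e]$ or $h[0,-\lambda e]$ with $h\in\cG_\delta$. Let $\overline I(\lambda)$ be the sum of the four numbers $I^\pm_{5\delta}([0,\lambda e])$ and $I^\pm_{5\delta}([0,-\lambda e])$. By \eqref{harnack}, a flat segment $J$ of length $\lambda$ satisfies $I^\pm_{4\delta}(J)\le\overline I(\lambda)$.

The bounded chords of $\pm W$ with an endpoint within $\delta$ of the apex are flat. They are of the first or the second form according to the edge containing that endpoint. For them, \eqref{harnack} shows that $I^\pm_{6\delta}$ dominates the corresponding term of $\overline I$. So \eqref{finite2} with $\eps=0$ and \eqref{density} yield
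\begin{equation}\label{majorant}
\int_0^\infty\frac{\overline I(\lambda)}{(1+\lambda)^2}\,d\lambda<\infty .
\end{equation}

\emph{Step 4: comparison of the two corners.} We show that
\begin{equation}\label{oeps}
D^+(\eps)-D^-(\eps)=o(\eps)\qquad(\eps\downarrow0).
\end{equation}
Assume that $\operatorname{diam}T_\eps\le\delta$. For almost every line $\ell$ in \eqref{D}, the sections of $W$ and $W_\eps$ are either both half-lines or both bounded.

In the first case they differ by a translation of length at most $c\eps$. By \eqref{lip}, these lines contribute at most
\[
c\eps\int_{\ell\cap T_\eps\ne\emptyset}I^\pm_{4\delta}(\pm(W\cap\ell))\,d\ell
\]
to $|D^\pm(\eps)|$. This is $o(\eps)$ by \eqref{finite2}.

In the second case, each non-empty section $J$ has an endpoint in $T_\eps$, so $J$ and $-J$ are flat. Let $\lambda$ be the length of $J$. We claim that
\begin{equation}\label{gain}
|A^+(J)-A^-(-J)|\le c\min\{\eps+\lambda,1\}\,\overline I(\lambda).
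\end{equation}
For $\lambda>\delta$, estimate the two terms separately. For $\lambda\le\delta$, we have $g(-J)\subset P^+\cap P^-$ for all $g\in\cG_\delta$, so $A^-(-J)=A^+(-J)$. Moreover, $-J=J+z$ with $\|z\|\le2\operatorname{diam}T_\eps+\lambda$, and \eqref{lip} gives \eqref{gain}.

Each such $J$ is a chord of one of the three wedges formed by two edges of $W_\eps$, with an endpoint within $c\eps$ of the apex. By \eqref{density} and \eqref{gain}, the bounded sections contribute at most
\[
c\int_0^\infty\min\{\eps+\lambda,1\}\,\min\{1,\eps^2/\lambda^2\}\,\overline I(\lambda)\,d\lambda
\]
to $|D^+(\eps)-D^-(\eps)|$. The product of the two minima is at most $8\eps(1+\lambda)^{-2}$, and it is $O(\eps^2)$ for fixed $\lambda>0$. Now \eqref{majorant} and dominated convergence prove \eqref{oeps}.

Finally, let $l_1,l_2,l_3$ be the lengths of the sides of $T_1$ with outer normals $\nu_1,\nu_2,-\nu_3$. Then $l_3\nu_3=l_1\nu_1+l_2\nu_2$. The form of $\phi$ shows that $(D^+(\eps)-D^-(\eps))/\eps$ converges to
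\[
\int_\cG\rho(g)\big[l_1f^-(z,\vartheta\nu_1)+l_2f^-(z,\vartheta\nu_2)-l_3f^-(z,\vartheta\nu_3)\big]\,dg .
\]
By \eqref{oeps} this integral vanishes for every $\rho$, so the continuous bracket vanishes at the identity. As $\nu_3$ was arbitrary, $f^-(0,\cdot)$ is linear between $\nu_1$ and $\nu_2$.
\end{proof}

We now return to $\R^n$.

\begin{proposition}\label{necessary}
Let $0\le m\le n-k$. Let $\phi$ be a valuation of order at least $m$ that is smooth, or continuous and translation invariant. If \eqref{crofton} holds for all convex bodies in an open set $O$, then the symbol $\sigma_x$ is even for every $x\in O$. If $m<n-k$, it is zero.
\end{proposition}

\begin{proof}
For $m=0$ the symbol is constant on non-empty bodies, hence even. Let $m\ge1$ and $V\in\cL^n_{m+1}$. By (V1) or (V3), for $(m+1)$-dimensional polytopes $P$ in a translate of $V$,
\[
\phi(P)=\int_{\partial P}f(x,\nu(x))\,dx+\int_Pf_0(x)\,dx ,
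\]
where boundary and normal are relative to that translate. The functions $f,f_0$ are continuous, and $f$ is either smooth or independent of $x$. In the smooth case, $f(x,\nu)$ is the integral of $b_m(x,v;V\cap\nu^\perp)$ over the unit vectors $v$ in $V^\perp+[0,\infty)\nu$. Also $\sigma_y(P)=\int_{\partial P}f(y,\nu(x))\,dx$.

If $\dim(\pi(E)\cap V)\ge2$, then $\dim(\pi(E)+V)\le n-1$, so $E$ misses $y+V$ for almost all $y$. By Fubini's theorem, almost every $y\in O$ has the property that $\mu$-almost every $E$ meets $y+V$ in at most a line. Fix such a $y$, a plane $\Pi\subseteq V$, and a small $(m-1)$-dimensional cube $D\subset V\cap\Pi^\perp$ centred at $0$; for $m=1$, put $D=\{0\}$. Choose measurably a line $\ell_E\subset\Pi$ containing the projection of $(E-y)\cap V$ onto $\Pi$. For convex bodies $K'\subset\Pi$,
\[
(y+K'+D)\cap E=(y+(K'\cap\ell_E)+D)\cap E .
\]
Thus Proposition \ref{planar} applies, in any small disc near $0$, to $K'\mapsto\phi(y+K'+D)$ and the measurement function $\alpha(E,(y+J+D)\cap E)$. The boundary density is $\int_Df(y+z+w,\nu)\,dw$, where $z,\nu\in\Pi$.

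If $f$ does not depend on $x$, it follows that $f^-$ is locally linear, hence linear, on the unit circle of $\Pi$. If $f$ is smooth, let $\partial$ denote the derivative along this circle. For each $\nu_0$, we get $\int_D(\partial^2+1)f^-(y+z+w,\nu_0)\,dw=0$ for points $z$ arbitrarily close to $0$. Let $z\to0$, shrink $D$, and use continuity in $y$. Again $f^-(y,\cdot)$ is linear on the circle, for every $y\in O$.

As $\Pi$ is arbitrary, the $1$-homogeneous extension of $f^-(y,\cdot)$ is linear on $V$. Since $\int_{\partial P}\nu(x)\,dx=0$, we obtain $\sigma_y(P)=\sigma_y(-P)$. By continuity and (V2), the odd part of $\sigma_y$ vanishes.

Now let $m<n-k$ and $\dim K\le m$. Each $k$-flat misses almost every translate of $K$. By Fubini's theorem and continuity, $\phi$ vanishes on all translates of $K$ contained in $O$. Hence the even valuation $\sigma_x$ vanishes on bodies of dimension at most $m$, and (V2) gives $\sigma_x=0$.
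\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}, {\rm(a)}$\Rightarrow${\rm(c)}]
Apply Proposition \ref{necessary} with $O=\R^n$, successively for $m=0,\dots,n-k$. It shows that $\phi$ has order at least $n-k$ and that its symbol of that degree is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The definition of the tensors gives $\Phi_{j,l,s}(-K)=(-1)^{l+s}\Phi_{j,l,s}(K)$ and
\[
\Phi_{j,r,s}(x+tK)=\sum_{l=0}^rt^{j+l}\frac{x^{r-l}}{(r-l)!}\,\Phi_{j,l,s}(K).
\]
For even $s$, the tensor $\Phi_{j,0,s}$ is non-zero on the unit ball. For odd $s\ge3$ and $1\le j\le n-1$, take a regular $(j+1)$-simplex and evaluate $\Phi_{j,0,s}$ at $(z,\dots,z)$, where $z$ is an outer unit normal of a facet within the affine hull. The value is a positive multiple of $1-(j+1)^{1-s}\ne0$. So in the first two cases the leading term has order $m=j$ and the parity of $s$.

In the third case $\Phi_{j,0,s}=0$, and hence $r\ge1$. The tensor $\Phi_{j,1,s}$ is even and non-zero on the unit ball. So the leading term has order $m=j+1$ and is even.

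In all cases the symbol is non-zero for $x\ne0$, since the symmetric tensor algebra has no zero divisors. Moreover, $k_0=n-m$ if the symbol is even, and $k_0=n-m+1$ if it is odd. Apply Theorem \ref{smooth} coordinatewise for $k\ge k_0$, and Proposition \ref{necessary} for $k<k_0$.
\end{proof}

\subsection{Smooth bodies and polytopes}

For $k=1$ and $j=n-1$, the proof of non-existence uses only bodies with interior points. For $k\ge2$ it uses lower-dimensional bodies, and we now show that the conclusion fails on two natural classes of full-dimensional ones.

Let $M$ be a $k$-dimensional convex body in $E$, and $u\in\pi(E)$ a unit vector. If $M$ is of class $C^2_+$ in $E$, let $R(M,u)$ be the product of the principal radii of curvature at the point with outer normal $u$. If $M$ is a polytope and $u$ exposes a vertex $x$, let $R(M,u)$ be the $(k-1)$-volume of the section of the cone generated by $M-x$ with $\{\IP\cdot u=-1\}$. We write $H_1'$ for the derivative of $H_a$ with respect to $a$ at $a=1$.

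\begin{theorem}\label{log}
Let $2\le k\le n-1$, $j=n-k$, $r\ge0$ and $s=2l+3$ with $l\ge0$. With $U=\pi(E)\cap u^\perp$, put
\[
\alpha(E,M)=\int\frac{x^r}{r!}\Big[\frac{\log R(M,u)}{k-1}\,H_1(u,U)+H_1'(u,U)\Big]\Lambda_0^{(E)}(M,d(x,u)).
\]
If $K$ is of class $C^2_+$ or is an $n$-dimensional polytope, then
\[
\int_{\cE^n_k}\alpha(E,K\cap E)\,\mu^n_k(dE)=\frac{(-1)^l\,l!\,\Gamma(\frac{k+1}2)\,\omega_{k+s}}{2(j+1)\,\Gamma(\frac{n+1}2)\,\omega_k}\,\Phi_{j,r,s}(K),
\]
and the integral converges absolutely.
\end{theorem}

\begin{proof}
The right-hand side of \eqref{Ha} has a simple zero at $a=1$, and $(1/\Gamma)'(-l)=(-1)^ll!$. Evaluating and differentiating at $a=1$, we find for every real $\gamma$ that
\begin{equation}\label{derivative}
\int_{S_U}\big[(\gamma+\log\IP uv)H_1+H_1'\big]\IP uv_+\,du=c(1)\,\frac{(-1)^ll!}2\,\frac{v^s}{s!}.
\end{equation}
We show that, in the variables of Lemma \ref{change},
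\begin{equation}\label{meusnier}
R(K\cap E,u)=\IP uv^{k-1}R_0,\qquad\text{with $R_0$ independent of $u$.}
\end{equation}

Let $K$ be a polytope. Its tangent cone at a $j$-face $F$ is $\pi(F)+T$, where $T\subset F^\perp$ is a pointed $k$-dimensional cone. Projection onto $F^\perp$ maps the set defining $R$ onto $T\cap\{\IP\cdot v=-\IP uv\}$, with Jacobian $[F,U]$. So \eqref{meusnier} holds with
\[
R_0=\frac{\Haus^{k-1}(T\cap\{\IP\cdot v=-1\})}{[F,U]} .
\]
The numerator is bounded below by a positive constant. It is at most a constant times the power $1-k$ of the distance from $v$ to the relative boundary of the normal cone. Hence $[F,U]^2|\log R_0|$ is integrable in $(v,U)$, and Lemma \ref{change} gives absolute convergence. By \eqref{derivative}, the inner integral in that lemma does not depend on $R_0$ or $U$. So \eqref{scalar} holds with $i=0$ and $g=(-1)^ll!\,x^rv^s/(2\,r!\,s!)$, and \eqref{beta} gives the assertion.

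Let $K$ be of class $C^2_+$, with normal $v$ and second fundamental form $\mathrm{II}$ at $x$. Meusnier's theorem gives \eqref{meusnier} with $R_0=1/\det(\mathrm{II}|_U)$, and $\log R_0$ is bounded. The measure $\Lambda_0^{(E)}$ has density $1/(\omega_kR)$ on the relative boundary of $K\cap E$. The coarea formula on $\partial K$ contributes the factor $\IP uv$. With \eqref{BP}, the Crofton integral of $\int\psi\,d\Lambda_0^{(E)}$ therefore becomes a constant multiple of
\[
\int_{\partial K}\int_{\cL^{v^\perp}_{k-1}}\det(\mathrm{II}|_U)\int_{S_U}\psi\,\IP uv_+\,du\,dU\,dx .
\]
The mean of $\det(\mathrm{II}|_U)$ is proportional to the $(k-1)$st elementary symmetric function of the principal curvatures, and thus to the density of $\Lambda_j(K,\cdot)$. The constant is fixed by $\psi=1$ as in \eqref{beta}, and \eqref{derivative} again gives the assertion.
\end{proof}

\begin{example}
For $r=0$ the term $H_1'$ is odd in $u$ and integrates to zero. In $\R^3$, with $w$ a unit normal of the plane $E$, we get
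\[
\Phi_{1,0,3}(K)=\frac1{2\pi^3}\int_{\cE^3_2}\int_{S^2\cap\pi(E)}(u^3-3w^2u)\log R(K\cap E,u)\,du\,\mu^3_2(dE)
\]
for both classes of bodies, where empty sections contribute zero. By Theorem \ref{main}, no formula based on planar sections gives this tensor on all of $\K^3$.
\end{example}

For $k\ge2$, we have not decided whether $\Phi_{n-k,r,s}$ with odd $s\ge3$ has a measurement function valid for all convex bodies with interior points. Nor have we determined the least section dimension on the two classes in Theorem \ref{log}.

\section{Design based estimation}\label{design}

Let the reference set $A\in\K^n$ have interior points. A \emph{design} is a random $k$-flat $E$ whose distribution does not depend on the unknown set $K$. An \emph{estimator} is a Borel function of $E$ and $K\cap E$. It is unbiased if it is integrable with the correct mean for every $K\in\K^n$ contained in $A$, including $K=\emptyset$.

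\begin{corollary}
Let $1\le k\le n-1$. A non-zero Minkowski tensor has an unbiased estimator under some design if and only if $k\ge k_0$. In that case it has a bounded unbiased estimator based on one isotropic uniform random $k$-flat hitting $A$.
\end{corollary}

\begin{proof}
For necessity, apply Theorem \ref{main} in the interior of $A$, with $\mu$ the distribution of $E$. For sufficiency, multiply the measurement function of Theorem \ref{main} by the $\mu^n_k$-measure of the set of flats hitting $A$.
\end{proof}

In $\R^3$ the outcome is as follows. Lines suffice for the volume tensors, for $\Phi_{2,r,s}$ with even $s$ or $s=1$, and for $\Phi_{1,r,1}$. Planes are necessary and sufficient for $\Phi_{2,r,s}$ with odd $s\ge3$, for $\Phi_{1,r,s}$ with even $s$, and for $\Phi_{0,r,s}$ with odd $s$ and $r\ge1$. No single line or plane suffices for $\Phi_{1,r,s}$ with odd $s\ge3$, or for $\Phi_{0,r,s}$ with even $s$. For the first of these two families, Theorem \ref{log} gives an unbiased estimator from one isotropic uniform random plane when $K$ is known to be of class $C^2_+$ or a three-dimensional polytope.

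\end{document}
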